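\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dlt}{\dim_{\mathrm{LT}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{A locally trivial counterexample to the\\
noncommutative Borsuk-Ulam conjecture\\[8pt]
\large Un contre-exemple localement trivial\\
\`a la conjecture de Borsuk-Ulam non commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
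\noindent
Let $H$ be the reduced C*-algebra of a discrete group containing a non-Abelian
free subgroup. By deforming the data from which a strong connection is built, we
construct a coaction of $H$ of local-triviality dimension at most four that admits
an equivariant $*$-homomorphism into its own join with $H$. Thus the noncommutative
Borsuk-Ulam conjecture fails even for locally trivial bundles. All iterated joins of
$H$ also have local-triviality dimension at most four, which answers a question of
Chirvasitu and Passer in the negative.

\medskip
\noindent{\bf R\'esum\'e}

\smallskip
\noindent
Soit $H$ la C*-alg\`ebre r\'eduite d'un groupe discret contenant un sous-groupe
libre non ab\'elien. En d\'eformant les donn\'ees qui d\'efinissent une connexion
forte, nous construisons une coaction de $H$, de dimension de trivialit\'e locale au
plus quatre, qui admet un $*$-homomorphisme \'equivariant vers son joint avec $H$.
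La conjecture de Borsuk-Ulam non commutative est donc fausse m\^eme pour les
fibr\'es localement triviaux. La m\^eme borne vaut pour tous les joints it\'er\'es
de $H$, ce qui r\'epond par la n\'egative \`a une question de Chirvasitu et Passer.
\end{abstract}

\section{Introduction}

This paper settles two related problems. The first is the locally trivial case of
the noncommutative Borsuk-Ulam conjecture. Baum, D\k{a}browski and Hajac conjectured
that, for a free action of a non-trivial compact quantum group $(H,\Delta)$ on a
unital C*-algebra $A$, there is no unital equivariant $*$-homomorphism from $A$ to
the join $A\circledast H$ \cite[Conjecture~2.3, type~1]{bdh}. This is true if $H$
has a non-trivial character of finite order \cite{pa,dhn}, and if $A=H=C^*_rF_n$,
where $F_n$ is a free group \cite{dhn}. It is also true for all locally trivial
principal bundles of compact groups \cite{cdt}, and for actions whose restriction to
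a non-trivial classical subgroup is locally trivial \cite{ghtw}. Counterexamples
were recently found for torsion-free Abelian profinite groups \cite{cd}, but by
\cite{cdt} they cannot be locally trivial. The second problem concerns the iterated
joins $E_0H:=H$, $E_{n+1}H:=E_nH\circledast H$. Chirvasitu and Passer asked whether
the local-triviality dimension of $E_nH$ equals $n$, as it does for non-trivial
compact groups \cite[Section~3]{cp}. A positive answer would prove the conjecture
for all locally trivial actions.

We show that both answers are negative, already for $H=C^*_rF_2$ (see
Theorem~\ref{main}). Our construction is related to the idea of Brzezi\'nski and Hajac
\cite{bh} that a principal extension is governed by a strong connection. This is a
finite formula for each corepresentation. It is transported by any equivariant
homomorphism, and it yields idempotents for the associated modules. We take the
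ingredients of a local trivialization, which yields such a formula, as generators of a universal algebra $A$. To map $A$
into $A\circledast H$, it then suffices to find the same ingredients in the join. The
difficulty is that the obvious trivialization of a join has one more term than the
trivialization of $A$. We avoid the extra term with the help of matrix algebras
commuting with the trivialization, and we produce those from free semicircular
families.

Several earlier ideas enter the proof. That tensoring with a sufficiently
noncommutative algebra lowers covering dimension was shown by Kirchberg and
R\o rdam \cite{kr} and by Tikuisis and Winter \cite{tw}. The passage from UHF
algebras to the Jiang-Su algebra, at the cost of doubling the number of terms, is
standard in that theory. Our deformation of free Haar unitaries is modelled on the
free malleable deformations of \cite{ipp}. Using infinitely many generators, each
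recovered from later ones, is akin to the shifts of \cite{cd}. The closest precursor
is an equivariant map $C^*F\to C^*_rF\circledast H$, with $F$ a free group, discussed
in \cite[Section~3]{cp}. There the two algebras being acted upon are different.

Throughout, tensor products of C*-algebras are minimal, and paths of maps are
pointwise norm continuous. We fix a compact quantum group $(H,\Delta)$ with injective
$\Delta$. We write $\cO$ for its dense Hopf algebra, $S$ for the antipode, and
$\Delta x=x_{(1)}\ot x_{(2)}$ for $x\in\cO$. An \emph{$H$-algebra} is a non-zero
unital C*-algebra $A$ with an injective unital coassociative $*$-homomorphism
$\delta:A\to A\ot H$ such that the comodule algebra
$P(A):=\delta^{-1}(A\ot_{\rm alg}\cO)$ is dense in $A$. The action is \emph{free} if
$(A\ot1)\delta(A)$ spans a dense subspace of $A\ot H$. An element $a$ is
\emph{coinvariant} if $\delta(a)=a\ot1$. We always equip $A\ot H$ with the coaction
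$\id\ot\Delta$, so that $\delta$ is equivariant. Applied pointwise, the same coaction
makes the join
\[
A\circledast H:=\{f\in C([0,1],A\ot H)\mid f(0)\in1\ot H,\ f(1)\in\delta(A)\}
\]
an $H$-algebra.

\section{Local trivializations and strong connections}

An \emph{order zero map} is a completely positive contraction $\gamma:C\to B$, with
$C$ unital, that preserves orthogonality of positive elements. By \cite{wz}, these
are exactly the maps $\gamma(x)=\rho(t\ot x)$, where $\rho:C_0(0,1]\ot C\to B$ is a
$*$-homomorphism and $t$ is the identity function. In particular, $\gamma(1)$
commutes with $\gamma(C)$, and $\rho$ is equivariant whenever $\gamma$ is. Order zero
maps are closed under composition, under tensoring with an identity map, and under
multiplication by a positive contraction commuting with the range. If
$\gamma(1)\gamma'(1)=0$, then the sum of the order zero maps $\gamma$ and $\gamma'$
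has order zero. The order zero property can be tested by any separating family of
$*$-homomorphisms defined on $B$.

\begin{definition}[\cite{ghtw}, as stated in \cite{cp}]
A \emph{trivialization} of an $H$-algebra $A$ is a tuple
$(\gamma_0,\dots,\gamma_d)$ of equivariant order zero maps $H\to A$ with
$\sum_i\gamma_i(1)=1$. The least possible $d$ is the \emph{local-triviality
dimension} $\dlt A$. The action is \emph{locally trivial} if $\dlt A<\infty$.
\end{definition}

Locally trivial actions are known to be free \cite{ghtw}. The following explicit
form of this fact relates trivializations to the strong connections and idempotents
of \cite[Lemma~2.3, Theorem~3.1]{bh}.

\begin{lemma}\label{strong}
Let $(\gamma_0,\dots,\gamma_d)$ be a trivialization of $A$, and let $B$ be the
algebra of coinvariants. Then the action is free. Moreover, the left $B$-module
associated to an $n$-dimensional unitary corepresentation is isomorphic to
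$B^{(d+1)n}E$ for a projection $E\in M_{(d+1)n}(B)$.
\end{lemma}

\begin{proof}
Let $\rho_i$ correspond to $\gamma_i$, and put $\eta_i(x):=\rho_i(\sqrt t\ot x)$.
These maps are equivariant and $*$-preserving, and
$\eta_i(x)\eta_i(x')=\gamma_i(xx')$. Define $\ell:\cO\to P(A)\ot_{\rm alg}P(A)$ by
$\ell(1):=1\ot1$ and
\begin{equation}
\ell(x):=\sum_{i=0}^d\eta_i(Sx_{(1)})\ot\eta_i(x_{(2)})
\end{equation}
for coefficients $x$ of non-trivial irreducible corepresentations. This map is
bicolinear, and $a\ot a'\mapsto(a\ot1)\delta(a')$ sends $\ell(x)$ to $1\ot x$. Hence
$\ell$ is a strong connection and the action is free.

For a unitary corepresentation $(u_{kl})$, the $(d+1)n\times n$ matrix $a$ with
entries $a_{(i,k),l}:=\eta_i(u_{kl})$ satisfies $a^*a=1$, and $E:=aa^*$ has
coinvariant entries. The associated module consists of the rows $z\in A^n$ with
$\delta(z_l)=\sum_kz_k\ot u_{kl}$. The map $z\mapsto za^*$ identifies it with
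$B^{(d+1)n}E$, the inverse being right multiplication by $a$.
\end{proof}

Next, we record how data of this kind generate an $H$-algebra.

\begin{lemma}\label{univ}
Fix an index set, constants $R_\alpha$, and a column-finite matrix
$(u_{\beta\alpha})$ over $\cO$. Consider a non-empty class of $H$-algebras $B$, each
equipped with elements $b_\alpha$ such that
\[
\|b_\alpha\|\le R_\alpha,\qquad
\delta(b_\alpha)=\sum\nolimits_\beta b_\beta\ot u_{\beta\alpha}.
\]
Then there is an $H$-algebra $U$, generated by $1$ and elements $a_\alpha$, such that
$a_\alpha\mapsto b_\alpha$ defines a unital equivariant $*$-homomorphism
$\pi_B:U\to B$ for every member of the class. The maps $\pi_B$ separate the points
of $U$.
\end{lemma}

\begin{proof}
Let $U$ be the Hausdorff completion of the free unital $*$-algebra on the $a_\alpha$
in the seminorm $\|Q(a)\|:=\sup_B\|Q(b)\|$. The maps $\pi_B$ separate the points of
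$U$, so the maps $\pi_B\ot\id$ separate the points of $U\ot H$. Consequently, for
every $*$-polynomial $Q$,
\[
\Big\|Q\Big(\sum\nolimits_\beta a_\beta\ot u_{\beta\alpha}\Big)\Big\|
=\sup_B\|\delta(Q(b))\|=\|Q(a)\|.
\]
This defines an injective $\delta:U\to U\ot H$. Its coassociativity is tested by the
maps $\pi_B$, and all the generators lie in $P(U)$.
\end{proof}

\section{Deforming trivializations with two terms}

By a \emph{pair} we mean a trivialization $(\gamma_0,\gamma_1)$. If $y:H\to B$ is a
unital equivariant $*$-homomorphism, then $(y,0)$ is a pair. Linear interpolation
between a given pair and $y$ needs a third term. This can be avoided when
$\gamma_1$ has small support.

\begin{lemma}\label{contract}
Let $(\gamma_0,\gamma_1)$ be a pair in an $H$-algebra $B$, and put
$h:=\gamma_1(1)$. Let $v\in B$ be a coinvariant partial isometry such that $v^2=0$
and $q:=v^*v$ satisfies $qh=h$. Let $y:H\to B$ be a unital equivariant
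$*$-homomorphism whose range commutes with $h$ and $v$. Then there is a path of
pairs from $(\gamma_0,\gamma_1)$ to $(y,0)$, with values in the C*-algebra generated
by $\gamma_0(H)$, $\gamma_1(H)$, $y(H)$ and $v$.
\end{lemma}

\begin{proof}
Let $\rho_0,\rho_1$ correspond to $\gamma_0,\gamma_1$. Consider quadruples
$(f_0,f_1,k_0,k_1)$ of non-negative continuous functions on $[0,1]$ with sum $1$ such
that
\begin{equation}\label{quad}
f_0(1)=f_1(0)=0,\qquad f_0k_0=f_1k_1=0.
\end{equation}
Each of them defines a pair
\[
x\mapsto\rho_0\big(f_0(1-t)\ot x\big)+k_0(h)y(x),\qquad
x\mapsto\rho_1(f_1\ot x)+k_1(h)y(x).
\]
Indeed, the four summands are equivariant order zero maps whose values at $1$ are
$f_0(h)$, $k_0(h)$, $f_1(h)$, $k_1(h)$. For $a=1,2,3$, let $\lambda_a$ rise linearly
from $0$ to $1$ on $[\frac{a-1}3,\frac a3]$ and be constant on either side. Join the
following quadruples by line segments:
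\[
(1-t,\,t,\,0,\,0),\quad(1-\lambda_3,\,\lambda_3,\,0,\,0),\quad
(\lambda_2-\lambda_3,\,\lambda_3,\,0,\,1-\lambda_2),\quad
(\lambda_2-\lambda_3,\,\lambda_3,\,1-\lambda_1,\,\lambda_1-\lambda_2).
\]
Since $\lambda_3(1-\lambda_2)=\lambda_2(1-\lambda_1)=0$, condition \eqref{quad} holds
along the segments. The first quadruple gives $(\gamma_0,\gamma_1)$. In the last one,
$f_0$, $f_1$ and $k_1$ vanish at $0$. Hence the pair we reach is the direct sum of
$((1-q)y,0)$ and a pair $(\beta_0,\beta_1)$ in $qBq$. The elements
$b_i:=\beta_i(1)=q(f_i+k_i)(h)$ commute with $y(H)$ and add up to $q$.

From now on we only change the pair under the projection $q+vv^*$. Use $v$ to
identify the corresponding corner of $B$ with $M_2(qBq)$, and abbreviate $qy$ to $y$.
In this corner our pair is $(\diag(\beta_0,y),\diag(\beta_1,0))$. A linear deformation
of the second diagonal entries takes it to
\[
\big(\diag(\beta_0,\,b_0y),\ \diag(\beta_1,\,b_1y)\big).
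\]
The value of the second map at $1$ is $\diag(b_1,b_1)$, which commutes with scalar
matrices. We may therefore conjugate the second map alone by a path of rotation
matrices, and so exchange its diagonal entries. The result is the starting point of
the path of pairs
\[
\Big(\diag\big((1-r)\beta_0,\ (b_0+rb_1)y\big),\quad
\diag\big((b_1+rb_0)y,\ (1-r)\beta_1\big)\Big),\qquad0\le r\le1.
\]
It ends at $(\diag(0,y),\diag(y,0))$. A last linear deformation gives
$(\diag(y,y),0)$.
\end{proof}

The support of the second map does not stay small along this path. We remedy this
by running the path in one small corner at a time. Let $p$ be a prime and let $D$ be
the UHF algebra $M_{p^\infty}$, with tracial state $\tr$. We choose unital
subalgebras $D=D_0\supseteq D_1\supseteq\cdots$ isomorphic to $D$, full matrix
algebras $K_j$ with minimal projections $e_j$, and non-zero projections $q_j\in D_j$,
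such that
\begin{equation}\label{tower}
D_j=K_j\ot D_{j+1},\qquad\tr(q_j)\le\tfrac12,\qquad e_j\le q_j,\qquad q_{j+1}\le q_j.
\end{equation}
This is done inductively. Given $D_j$ and $q_j$, take a factorization of $D_j$ and a
non-zero projection $q_{j+1}\in D_{j+1}$ with $\tr(e_j)+\tr(q_{j+1})\le\tr(q_j)$.
Projections in a UHF algebra are compared by their traces. Hence a unitary of $D_j$
conjugates the supremum of the commuting projections $e_j$ and $q_{j+1}$ under $q_j$,
and we conjugate all the new choices by this unitary.

Suppose that an $H$-algebra contains a unital coinvariant copy of $D$. We say that a
pair $(\gamma_0,\gamma_1)$ has \emph{level $j$} if the ranges of both maps commute
with $K_0,\dots,K_{j-1}$ and $q_j\gamma_1(1)=\gamma_1(1)$. The pair
$(1\ot\id,0)$ in $D\ot H$ is an example. Apply Lemma~\ref{univ} to the elements of
$D$, $\gamma_0(\cO)$ and $\gamma_1(\cO)$. We obtain an $H$-algebra $U_j$ with a
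universal coinvariant copy of $D$ and pair of level $j$. A pair of level $j+1$ has
level $j$, so there is a canonical equivariant map $\kappa:U_j\to U_{j+1}$.

\begin{lemma}\label{sweep}
There is a path of unital equivariant $*$-homomorphisms
$\Psi_r:U_j\to U_{j+1}\ot H$, $0\le r\le1$, such that
\[
\Psi_0=\delta\circ\kappa,\qquad\Psi_1(U_j)\subseteq D\ot H,\qquad
\Psi_r(d)=d\ot1\quad(d\in D).
\]
\end{lemma}

\begin{proof}
Identify $D$ with $D\ot1=\delta(D)$ in $U_{j+1}\ot H$. Let $\gamma$ be the image under
$\delta$ of the universal pair of $U_{j+1}$, and put $y(x):=1\ot x$. By universality,
it suffices to join $\gamma$ to $(y,0)$ through pairs of level $j$.

The pair $\gamma$ has level $j+1$. The element $\gamma_1(1)$ lies in $U_{j+1}\ot1$, so
it commutes with $y(H)$. By \eqref{tower}, there is $v\in D_{j+1}$ with
$v^*v=q_{j+1}$ and $v^2=0$. Lemma~\ref{contract} gives a path $\gamma^r$ from
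$\gamma^0=\gamma$ to $\gamma^1=(y,0)$ whose values commute with $K_0,\dots,K_j$. Let
$e_{kl}$, $1\le k,l\le n$, be matrix units of $K_j$ with $e_{11}=e_j$. For any
$r_1,\dots,r_n\in[0,1]$, we have the pair
\[
\gamma(r_1,\dots,r_n):=\sum_{k=1}^ne_{kk}\,\gamma^{r_k}.
\]
If $r_2,\dots,r_n\in\{0,1\}$, its second map is supported under the supremum of
$e_j$ and $q_{j+1}$, so it has level $j$. If also $r_1\in\{0,1\}$, its second map is
supported under $q_{j+1}$, which commutes with $K_j$. In that case all its conjugates
by unitaries of $K_j$ have level $j$.

Start from $\gamma(0,\dots,0)=\gamma$ and move $r_1$ from $0$ to $1$. Then conjugate by
a path of unitaries in $K_j$ from $1$ to a cyclic permutation matrix, which permutes
the parameters cyclically. After $n$ such rounds we reach
$\gamma(1,\dots,1)=(y,0)$.
\end{proof}

We shall use this construction for $p=2$ and $p=3$, writing $D^p$, $U_j^p$ and
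$\Psi^p_r$.

\section{Free families and the map into the join}

Assume now that $H$ contains $C^*_rF_2$ as a unital C*-subalgebra, with
$\Delta(g)=g\ot g$ for $g\in F_2$. The coinvariants of $H$ are scalars, so an algebra
mapping equivariantly into $H$ contains no unital coinvariant UHF algebra. We replace
it by order zero maps, which are allowed to vanish.

We need some standard facts about free families \cite{vdn}, always taken with respect
to a faithful tracial state. The joint $*$-distribution of a family determines the
C*-algebra it generates. Subalgebras generated by disjoint parts of a free family are
free. A sum of free centred semicircular elements is semicircular, and the variances
add. Finally, $\|\sum_lc_lu_l\|\le2(\sum_l|c_l|^2)^{1/2}$ for free Haar unitaries
$u_l$ \cite{ha}. Below, all semicircular elements are centred, and variance $0$ means
that the element is $0$.

Let $G:[-2,2]\to[0,1]$ be the distribution function of the semicircle law of
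variance $1$. If $s$ has this law, then $e^{2\pi\mathrm iG(s)}$ is a Haar unitary.
Conversely, put $f(e^{\mathrm i\theta}):=G^{-1}(|\theta|/\pi)$ for $|\theta|\le\pi$.
Then $f(u)$ is semicircular of variance $1$ for every Haar unitary $u$. The function
$f$ has mean zero and is H\"older continuous with exponent $2/3$. Hence its Fourier
coefficients $\hat f(k)$ are absolutely summable, by Bernstein's theorem.

Let $\cS$ be the unital C*-algebra generated by free semicircular elements $s_n$,
$n\in\N$, of variance $1$. The unitaries $e^{2\pi\mathrm iG(s_n)}$ generate a copy of
$C^*_rF_\infty$. The Jiang-Su algebra embeds unitally in $C^*_rF_\infty$
\cite[Section~6.3]{ro}, and the algebra
\[
\{a\in C([0,1],D^2\ot D^3)\mid a(0)\in D^2\ot1,\ a(1)\in1\ot D^3\}
\]
embeds unitally in the Jiang-Su algebra \cite[Proposition~3.3]{rw}. Therefore
$d\mapsto(1-t)\,d\ot1$ and $d\mapsto t\,1\ot d$ yield order zero maps
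\begin{equation}\label{iota}
\iota_p:D^p\longrightarrow\cS\quad(p=2,3),\qquad\iota_2(1)+\iota_3(1)=1.
\end{equation}

Choose a free subgroup $F\subseteq F_2$ with an infinite basis $(g_i)_{i\in I}$, and
subsets $I_0\subseteq I_1\subseteq\cdots$ of $I$ with all $I_{j+1}\setminus I_j$
infinite. A \emph{family of level $j$} is a collection of elements
\[
\xi=(x_{i,k},\ \sigma_n,\ \nu,\ m),\qquad i\in I_j,\quad k\in\Z\setminus\{0\},\quad
n\in\N.
\]

\begin{definition}
A family $\xi$ in a unital C*-algebra with a faithful tracial state is
\emph{standard} if:

(1) $\nu$ and $m$ are scalars in $[0,1]$, and $m(1-\nu)=0$;

(2) every $\sigma_n$ is semicircular of variance $\nu$;

(3) $x_{i,k}=\sum_lc_lu_{i,l}^k$ for Haar unitaries $u_{i,l}$ and finitely many real
numbers $c_l$ with $\sum_lc_l^2=1$;

(4) all the $u_{i,l}$ and $\sigma_n$ together are free.

\noindent
A family $\xi$ in an $H$-algebra is \emph{admissible} if
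$\delta(x_{i,k})=x_{i,k}\ot g_i^k$, the elements $\sigma_n,\nu,m$ are coinvariant, and
the unital C*-algebra $N$ generated by $\xi$ has a separating set of unital
$*$-homomorphisms carrying $\xi$ to standard families.
\end{definition}

All members of an admissible family have norm at most $2$. The elements $\nu$ and $m$
are central positive contractions of $N$ with $m(1-\nu)=0$. Moreover, the formula
\begin{equation}\label{zeta}
\zeta_\xi\big(Q(s_1,s_2,\dots)\big):=m\,Q(\sigma_1,\sigma_2,\dots),\qquad
Q\text{ a polynomial},
\end{equation}
defines an order zero map $\zeta_\xi:\cS\to N$ with coinvariant values. It is enough
to check this for a standard family. There either $m=0$, or $\nu=1$ and \eqref{zeta}
is $m$ times a $*$-homomorphism.

\begin{definition}
A \emph{system of level $j$} in an $H$-algebra $A$ consists of an admissible family
$\xi$ of level $j$ and equivariant order zero maps $\Pi_0:H\to A$ and
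$\Pi_p:U^p_j\to A$, $p=2,3$, such that
\begin{equation}\label{link}
\Pi_0(1)=1-m,\qquad\Pi_p|_{D^p}=\zeta_\xi\circ\iota_p.
\end{equation}
\end{definition}

Let $(\gamma_0^p,\gamma_1^p)$ be the universal pair of $U_j^p$. By \eqref{iota} and
\eqref{link}, every system gives a trivialization with five terms:
\begin{equation}\label{five}
\big(\Pi_0,\ \Pi_2\circ\gamma_0^2,\ \Pi_2\circ\gamma_1^2,\
\Pi_3\circ\gamma_0^3,\ \Pi_3\circ\gamma_1^3\big).
\end{equation}
The algebra $H$ carries a system of every level, namely
\begin{equation}\label{base}
x_{i,k}=g_i^k,\qquad\sigma_n=\nu=m=0,\qquad\Pi_0=\id,\qquad\Pi_2=\Pi_3=0.
\end{equation}
The crucial property of systems is that they pass to joins.

\begin{lemma}\label{join}
If an $H$-algebra $A$ carries a system of level $j+1$, then $A\circledast H$ carries a
system of level $j$.
\end{lemma}

\begin{proof}
Let $(\xi,\Pi_0,\Pi_2,\Pi_3)$ be the given system, and let $N\subseteq A$ be generated
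by $\xi$. Choose an injection $I_j\sqcup\N\to I_{j+1}\setminus I_j$, written
$i\mapsto i'$ and $n\mapsto n'$. Define elements of $N$ by
\[
z_i:=\sum_{k\ne0}\hat f(k)\,x_{i,k}\quad(i\in I_{j+1}),\qquad
w_i(r):=e^{2\pi\mathrm i\,r\,G(z_{i'})}\quad(i\in I_j,\ 0\le r\le1).
\]
If $\pi$ carries $\xi$ to a standard family, then $\pi(z_i)=\sum_lc_lf(u_{i,l})$ is
semicircular of variance $1$. Thus $z_i$ is self-adjoint with spectrum in $[-2,2]$,
and $\pi(w_i(1))$ is a Haar unitary.

We construct a path of systems of level $j$ in $A\ot H$, writing $a$ for $a\ot1$ when
$a\in N$. The path starts at
\begin{equation}\label{start}
(x_{i,k}\ot g_i^k,\ \sigma_n,\ \nu,\ m)\quad(i\in I_j),\qquad\delta\circ\Pi_0,\qquad
\delta\circ\Pi_p\circ\kappa,
\end{equation}
which lies in $\delta(A)$. It consists of seven steps. In each of them $r$ runs from
$0$ to $1$, and the entries that are not mentioned keep their current values.

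\smallskip
(1) Replace $\sigma_n$ by $\sigma_n+\sqrt{r(1-\nu)}\,z_{n'}$, and $\nu$ by
$\nu+r(1-\nu)$. The map \eqref{zeta} does not change, because $m\sqrt{1-\nu}=0$. Let
$\bar\sigma_n\in N$ be the final values. Under every $\pi$ they are free semicircular
elements of variance $1$. Hence $s_n\mapsto\bar\sigma_n$ defines a unital
$*$-homomorphism $\bar\zeta:\cS\to N$, and $\zeta_\xi=m\bar\zeta$.

\smallskip
(2) Replace the map on $U^p_j$ by $(\Pi_p\ot\id)\circ\Psi^p_r$, using
Lemma~\ref{sweep}. For $r=0$ this is $\delta\circ\Pi_p\circ\kappa$, and its
restriction to $D^p$ does not depend on $r$. For a central positive contraction
$\mu\in N$, define an equivariant order zero map $U^p_j\to A\ot H$ by
\[
\Theta_p(\mu):=\big((\mu\,\bar\zeta\circ\iota_p)\ot\id\big)\circ\Psi^p_1 .
\]
This makes sense because $\Psi^p_1$ takes values in $D^p\ot H$. The step ends at
$\Theta_p(m)$.

\smallskip
(3) Replace $m$ by $m_r:=m+r(1-m)$, the map on $U^p_j$ by $\Theta_p(m_r)$, and the map
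on $H$ by $(1-r)\,\delta\circ\Pi_0$.

\smallskip
(4) Replace the entry $m$, now equal to $1$, by $1-r$. Replace the map on $U^p_j$ by
$\Theta_p(1-r)$, and the map on $H$ by $x\mapsto r(1\ot x)$.

\smallskip
(5) The entry $m$ and the maps on $U_j^p$ are now zero. Replace $\bar\sigma_n$ by
$\sqrt{1-r}\,\bar\sigma_n$, and the entry $\nu$, now equal to $1$, by $1-r$.

\smallskip
(6) Replace $x_{i,k}\ot g_i^k$ by
$\big(\sqrt{1-r}\,x_{i,k}+\sqrt r\,w_i(1)^k\big)\ot g_i^k$.

\smallskip
(7) Replace $w_i(1)^k\ot g_i^k$ by $w_i(1-r)^k\ot g_i^k$.

\smallskip
The path ends at the system \eqref{base} in $1\ot H$. At all times the three maps are
equivariant and of order zero, the equations \eqref{link} hold, and the members of the
family transform correctly under $\id\ot\Delta$.

It remains to find the separating homomorphisms. The family always lies in
$N\ot C^*_rF$. Let $\pi:N\to C$ run through the separating set given for $\xi$. The
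maps $\pi\ot\id$ separate the points of $N\ot C^*_rF$, and the product trace on
$C\ot C^*_rF$ is faithful. We claim that each $\pi\ot\id$ carries our family to a
standard one. This rests on two observations.

(a) If Haar unitaries $v_\alpha$ and self-adjoint elements $a_n$ are free in $C$, and
$k_\alpha\in F$ are arbitrary, then the $v_\alpha\ot k_\alpha$ are Haar unitaries, and
they and the $a_n\ot1$ are free. Indeed, take an alternating product of non-zero powers
of the $v_\alpha\ot k_\alpha$ and centred polynomials in the $a_n\ot1$. It is an
elementary tensor whose first factor has trace zero.

(b) For arbitrary unitaries $v_i\in C$, the $v_i\ot g_i$ are free Haar unitaries.
Indeed, the second factor of any non-trivial reduced word in them has trace zero.

In steps (1)--(5), the image of the $n$-th semicircular entry is a real linear
combination of $\pi(\sigma_n)$ and $\pi(z_{n'})$, and it has the prescribed variance.
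The indices $n'$ are distinct and lie outside $I_j$. Hence these images and the
$u_{i,l}$, $i\in I_j$, are free, and (a) applies to the unitaries $u_{i,l}\ot g_i$.
In step (6), apply (a) to the unitaries $u_{i,l}\ot g_i$ and $\pi(w_i(1))\ot g_i$,
$i\in I_j$. They occur with the coefficients $\sqrt{1-r}\,c_l$ and $\sqrt r$, whose
squares add up to $1$. In step (7), apply (b). The relation $m(1-\nu)=0$ is preserved
by step (1), and it holds afterwards because $\nu=1$ in steps (2)--(4) and $m=0$ in
steps (5)--(7). This proves the claim.

Finally, parametrize the whole path by $[0,1]$, with \eqref{start} at $1$ and
\eqref{base} at $0$. All its entries become elements of, or maps into,
$A\circledast H$. Since evaluations separate the points of the join, they form a
system of level $j$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $(H,\Delta)$ be a compact quantum group containing $C^*_rF_2$ as a unital
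C*-subalgebra, with $\Delta(g)=g\ot g$ for $g\in F_2$. For instance, let
$H=C^*_r\Gamma$ for a discrete group $\Gamma\supseteq F_2$. Then:

{\rm(1)} There are an $H$-algebra $A$ with $\dlt A\le4$ and a unital equivariant
$*$-homomorphism $A\to A\circledast H$. The action on $A$ is free, and $A$ is
separable if $H$ is.

{\rm(2)} $\dlt E_nH\le4$ for all $n$.

{\rm(3)} The module associated to $A$, or to any $E_nH$, via a unitary
corepresentation $V$ is given by an idempotent of size $5\dim V$.
\end{theorem}

\begin{proof}
Consider the class of $H$-algebras equipped with one system of each level $j\ge0$. It
contains $H$ by \eqref{base}. By Lemma~\ref{join}, the join of any member with $H$ can
again be equipped with such systems. In view of \eqref{five}, this proves (2).

Apply Lemma~\ref{univ} to this class. As distinguished elements take, for every $j$,
the members of the admissible family, the values of $\Pi_0$ on $\cO$, and the values
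of $\Pi_p$ on $P(U^p_j)$. Call the resulting $H$-algebra $A$. It is separable if $H$
is. The maps $\pi_B$ separate its points. Hence the tautological maps $\cO\to A$ and
$P(U^p_j)\to A$ are linear and contractive, and they extend to equivariant order zero
maps. The tautological families are admissible, as one sees by composing the $\pi_B$
with the separating homomorphisms given in each $B$. The equations \eqref{link} hold
in $A$ because they hold in each $B$.

Thus $A$ carries a system of each level, so $\dlt A\le4$. By Lemma~\ref{join},
$A\circledast H$ also carries a system of each level. The map $\pi_{A\circledast H}$
is the homomorphism required in (1). Freeness and (3) follow from
Lemma~\ref{strong}.
\end{proof}

By \cite{dhn}, the conjecture holds for all free actions of $H$ whenever $H$ has a
character, different from the counit, of finite order under convolution. In
particular, it holds for the full group C*-algebra $C^*F_2$, although it fails for
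$C^*_rF_2$. For linear groups we obtain a dichotomy.

\begin{corollary}
Let $\Gamma$ be a finitely generated linear group that is not perfect. Then the
following are equivalent:

{\rm(1)} The noncommutative Borsuk-Ulam conjecture holds for all free actions of
$C^*_r\Gamma$.

{\rm(2)} It holds for all locally trivial actions of $C^*_r\Gamma$.

{\rm(3)} The group $\Gamma$ is amenable.
\end{corollary}

\begin{proof}
Lemma~\ref{strong} shows that (1) implies (2). A non-amenable $\Gamma$ contains $F_2$
by the Tits alternative \cite{ti}, so (2) implies (3) by Theorem~\ref{main}. Finally,
$\Gamma$ has a non-trivial finite cyclic quotient. If $\Gamma$ is amenable, this gives
a non-trivial character of finite order on $C^*_r\Gamma$, and (1) follows from
\cite{dhn}.
\end{proof}

Note the contrast between Theorem~\ref{main}(3) and the classical case. For
$H=C(U(1))$, the algebra $E_nH$ describes the Hopf fibration over $\mathbb CP^n$, and
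Chern classes force any idempotent of the tautological line bundle to have size at
least $n+1$. We do not know whether the bound $4$ is optimal. Our argument does not
apply to compact quantum groups whose counit is bounded.

\end{document}
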